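\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ber}{\mathrm{Bernoulli}}
\newcommand{\rd}[1]{\lfloor #1\rfloor_\Theta}

\title{Matching Space--Entropy Bounds for Random Sampling\\ from Every Family of Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exact online sampler turns fair bits into draws from target distributions
that arrive one at a time. Draper and Saad showed that wasting at most $\eps$
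bits per sample takes $(1/5.116201-o(1))\log(1/\eps)$ bits of space if
$\Ber(1/3)$ is a possible target, and $\log(1/\eps)$ bits if infinitely many
of the coins $\Ber(1/(2^m+1))$ are. How does the space depend on the family of
targets in general?

We give a lower bound for every family, and a sampler that matches it up to a
logarithmic factor in the loss and in the number of states. For adaptively
chosen targets with denominators at most a composite number $d$, we determine
the optimal space within $O(\log\log(1/\eps))$ bits, uniformly in $d$. The
answer is an explicit function of the gaps between $d$-smooth integers. It is
at least $(1-1/\pi(d))\log(1/\eps)-\log(40d)$, where $\pi(d)$ counts the primes
up to $d$. Using a recent theorem of Chudnovsky, we also show that a family of
rational distributions on a fixed finite alphabet needs $(1-o(1))\log(1/\eps)$
bits if and only if it is infinite.

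The proofs reduce sampling to rounding a random walk on the circle. They show
that once the targets can move this walk in both directions, good Diophantine
approximations make sampling harder.
\end{abstract}

\section{Introduction}

In round $n$ of \emph{online random sampling}, an algorithm receives a
distribution $p_n$ from a known family $\D$. It reads some fair bits and emits
$X_n$, whose law given the earlier outputs must be exactly $p_n$. Only a
persistent state survives to the next round. A larger state lets the algorithm
keep more of the randomness that it has read and not yet used.

\paragraph{Complexity}
A sampler has \emph{loss} at most $\eps$ if its first $n$ rounds read at most
$H(X_1,\dots,X_n)+\eps n+o(n)$ bits on average. Let $N(\D,\eps)$ be the least
number of states that achieves this for every fixed sequence of targets in
$\D$. Let $N^*(\D,\eps)\ge N(\D,\eps)$ be the least number when each target may
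depend on the earlier outputs. The \emph{space} is the logarithm of the number
of states. Logarithms have base two.

Draper and Saad~\cite[Theorem 1]{DS} proved that
\begin{align}
\log N(\D,\eps)&\ge(1/5.116201-o(1))\log(1/\eps)
 &&\text{if $\Ber(1/3)\in\D$},\label{eq:old1}\\
\log N(\D,\eps)&\ge\log(1/\eps)
 &&\text{if $\Ber\bigl(\tfrac1{2^m+1}\bigr)\in\D$ for infinitely many $m$}.
 \label{eq:old2}
\end{align}
Inserting Chudnovsky's new bound for linear forms in logarithms~\cite{Ch} into
their proof raises the constant in \eqref{eq:old1} to $1/3$. The algorithms
of~\cite{DSsoda,DGH} give the upper bound $(2+o(1))\log(1/\eps)$. Draper and
Saad ask for the right constant and for its dependence on $\D$.

\paragraph{Main Results on Space--Entropy Bounds}
Choose finitely many points on the circle $\R/\Z$. In each round, move a token
down by $\log(1/p_n(X_n))$ and then round it down to a chosen point. Let
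$R(\D,\eps)$ be the least number of points that keeps the average rounding
error at most $\eps$, and let $R^*$ be its adaptive version
(Definition~\ref{def:grid}). This problem has no input bits and no exactness
condition, yet it governs sampling from every family.

\begin{theorem}[Every family]\label{thm:main}
Let $\D$ be any family of discrete distributions, $0<\eps\le1/2$, and
$\ell=\log(1/\eps)$. Then
\[
R(\D,\eps)\;\le\;N(\D,\eps)\;\le\;10\ell\cdot R\bigl(\D,\eps/(9\ell)\bigr).
\]
The same inequalities hold for $R^*$ and $N^*$.
\end{theorem}

We solve the rounding problem for bounded denominators, which is the setting of
randomness recycling~\cite{DSsoda}. Let $\D_d$ consist of all distributions
whose probabilities are fractions with denominator at most $d$. An integer is
\emph{$d$-smooth} if it has no prime factor above $d$. Put
\[
\lambda_d(\eps)=\min\bigl\{\log(u/v)+\eps\log u\;:\;u>v\ge1
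\text{ are $d$-smooth integers}\bigr\}.
\]

\begin{theorem}[Bounded denominators]\label{thm:den}
There is an absolute constant $C$ such that, for every composite $d$ and every
$0<\eps\le1/2$,
\[
\frac1{5\lambda_d(\eps)}\;\le\;N^*(\D_d,\eps)\;\le\;
\frac{C\log^5(1/\eps)}{\lambda_d(\eps)}.
\]
In particular, $N^*(\D_d,\eps)\ge\eps^{-1+1/\pi(d)}/(40d)$. Both lower bounds
hold already for the coins $\Ber(1/k)$ with $3\le k\le d$.
\end{theorem}

So the optimal space is $\log(1/\lambda_d(\eps))+O(\log\log(1/\eps))$. For
fixed $d$, its leading constant lies between $1-1/\pi(d)$ and $1-1/(\pi(d)+1)$
(Corollary~\ref{cor:const}). Denominators up to about $\log(1/\eps)$ already
force $\log(1/\eps)-O(\log\log(1/\eps))$ bits, whereas the proof of
\eqref{eq:old2} uses denominators beyond $1/\eps$.

The remaining lower bounds hold for fixed target sequences. The \emph{rank} of
$\D$ is the supremum of all $r$ such that $1,\log p_1(x_1),\dots,\log p_r(x_r)$
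are linearly independent over $\Q$ for some $p_i\in\D$ and outcomes $x_i$.

\begin{theorem}[Rational families]\label{thm:rat}
Let $\D$ be a family of distributions with rational probabilities, and let
$\eps\to0$.
\begin{enumerate}
\item If $\D$ has rank at least $r$, then
$\log N(\D,\eps)\ge\bigl(1-\frac3{r+3}-o(1)\bigr)\log(1/\eps)$.
\item If $\D$ is a finite family on a finite alphabet and has rank $r$, then
$\log N^*(\D,\eps)\le\bigl(1-\frac1{r+2}+o(1)\bigr)\log(1/\eps)$.
\item If $\D$ is a family on a finite alphabet, then
$\log N(\D,\eps)\sim\log(1/\eps)$ if and only if $\D$ is infinite.
\end{enumerate}
\end{theorem}

Thus the constant $1$ in \eqref{eq:old2} holds for \emph{every} infinite set of
rational coins and for no finite one. It also holds for i.i.d.\ sampling from
one rational distribution of infinite rank, such as $p(x)=1/((x+1)(x+2))$.

Finally we return to \eqref{eq:old1}. Let $\mu_+$ be the supremum of all $\mu$
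such that $0<k/a-\log3\le a^{-\mu}$ for infinitely many fractions $k/a$.

\begin{theorem}[One coin and two coins]\label{thm:coins}\leavevmode
\begin{enumerate}
\item $\displaystyle\liminf_{\eps\to0}
\frac{\log N(\{\Ber(1/3)\},\eps)}{\log(1/\eps)}=\frac1{\mu_+}$.
\item If $\D$ contains $\Ber(1/3)$ and $\Ber(1/4)$, then
$N(\D,\eps)\ge\sqrt{3/(7\eps)}$.
\end{enumerate}
\end{theorem}

It is expected that $\mu_+=2$. Reaching the constant $1/2$ in \eqref{eq:old1}
is therefore equivalent to an open problem in number theory, while one more
coin gives $1/2$ unconditionally.

Theorems~\ref{thm:main}, \ref{thm:den} and~\ref{thm:coins} use no transcendence
theory. Theorem~\ref{thm:rat} and the upper estimate in
Corollary~\ref{cor:const} rely on the preprint~\cite{Ch}.

\paragraph{Organization}
Section~\ref{sec:idea} explains the ideas and Section~\ref{sec:prelim} gives
definitions. Sections~\ref{sec:info} and~\ref{sec:sampler} prove the two halves
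of Theorem~\ref{thm:main}. Section~\ref{sec:info} also proves the conjecture
of~\cite{DS} that only dyadic distributions admit zero loss.
Section~\ref{sec:tools} develops two tools for the rounding problem.
Sections~\ref{sec:coins}--\ref{sec:rat} apply them to prove
Theorems~\ref{thm:coins}, \ref{thm:den} and~\ref{thm:rat}.
Sections~\ref{sec:related} and~\ref{sec:open} cover related work and open
questions.

\section{Background and Proof Idea}\label{sec:idea}

Draper and Saad attach to each state $s$ a number $h(s)$, the information that
it stores. An output of probability $p(x)$ uses up $\log(1/p(x))$ bits of this
store, and reading input adds a whole number of bits. Modulo $1$, a sampler
therefore performs a rounded walk on the points $h(s)$. We compare that walk
with the greedy one, which does best because rounding down is monotone.

Conversely, a point $y\in[0,1)$ can stand for a uniform variable on $[0,2^y)$.
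It suffices to remember which maximal dyadic subinterval contains the variable.
The lengths of these subintervals decay geometrically, so each point needs only
logarithmically many states. A rounding error $g$ then costs $O(g\log(2/g))$
bits.

In~\cite{DS}, a product of probabilities close to a power of two is an obstacle
to the proof, since it may give the sampler a cheap cycle. The side of the
approximation matters, however. If a sequence of outputs carries slightly
\emph{more} than an integer number of bits, the token just misses its starting
point and must fall at least to the next one. On $M$ points, repeating the
sequence moves it by at least $1/M$ each time on average. With targets in $\D_d$ we can produce any $d$-smooth ratio
or its reciprocal, so we can always choose the harmful side. Every close pair
of smooth numbers then gives a lower bound, and the pigeonhole principle
supplies such pairs. A covering argument shows that there is no other
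obstruction.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{DS}, which places no limit on computation within a
round.

\begin{definition}
A \emph{sampler} for $\D$ has a finite set of states, all reachable from an
initial state $s_0$. For each $p\in\D$ and each state, it has a prefix-free set
of bit strings $c$ with $\sum_c2^{-|c|}=1$. Each string is labeled with an
output and a next state. The sampler must be \emph{exact}: on targets
$p_1,\dots,p_n$ it emits $x_1,\dots,x_n$ with probability $\prod_ip_i(x_i)$.
\end{definition}

A \emph{strategy} selects $p_n\in\D$ as a function of $X_1,\dots,X_{n-1}$. It is
\emph{fixed} if it ignores these outputs. Write $I_n=\log(1/p_n(X_n))$, let
$c_n$ be the string read in round $n$, and put
$L_n=\E\sum_{i\le n}(|c_i|-I_i)$. The \emph{loss} under the strategy is
$\limsup L_n/n$. Exactness gives $\E\sum_{i\le n}I_i=H(X_1,\dots,X_n)$ under
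every strategy, so this agrees with the introduction.

\begin{definition}\label{def:grid}
A \emph{grid} is a set $\Theta\subset\R$ with $0\in\Theta=\Theta+1$ and finitely
many points in $[0,1)$. Their number is its \emph{size} $|\Theta|$. Let
$\rd{t}=\max\{y\in\Theta:y\le t\}$, and define
\[
Y_0=0,\qquad Y_n=\rd{Y_{n-1}-I_n},\qquad g_n=Y_{n-1}-I_n-Y_n\in[0,1).
\]
The total error is $G_n=\sum_{i\le n}g_i=-Y_n-\sum_{i\le n}I_i$, and the
\emph{rounding loss} is $\limsup\E G_n/n$. We write $R(\D,\eps)$ for the least
size of a grid with rounding loss at most $\eps$ under all fixed strategies,
and $R^*(\D,\eps)$ for the least size under all strategies.
\end{definition}

Since $\rd{\cdot}$ is nondecreasing, induction gives the following comparison.

\begin{lemma}[Greedy rounding is optimal]\label{lem:greedy}
If $z_0=0$, and $z_n\in\Theta$ and $z_n\le z_{n-1}-I_n$ for all $n\ge1$, then
$z_n\le Y_n$. Hence $G_n\le-z_n-\sum_{i\le n}I_i$.
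\end{lemma}

We will quote two results from number theory.

\begin{theorem}[Chudnovsky~\cite{Ch}]\label{thm:ch}
Let $a_1,\dots,a_n$ be multiplicatively independent positive rationals and let
$\omega>n$. There is $c>0$ such that
$|b_0+\sum_{i=1}^nb_i\ln a_i|\ge c\,(\max_i|b_i|)^{-\omega}$ for every nonzero
$(b_0,\dots,b_n)\in\Z^{n+1}$.
\end{theorem}

We use only the case $b_0=0$.

\begin{theorem}[Unit equation, see~\cite{ESS}]\label{thm:unit}
For a finitely generated group $\Gamma$ of positive rationals and an integer
$k$, the equation $x_1+\dots+x_k=1$ has finitely many solutions in $\Gamma^k$.
\end{theorem}

\section{State Information Content}\label{sec:info}

We use the potential function of~\cite{DS}. Let $h(s)$ be the infimum of
$\sum_i(|c_i|-I_i)$ over all finite runs from $s_0$ to $s$. A run is no more
likely than its output, so $2^{-\sum|c_i|}\le\prod p_i(x_i)$ by exactness. Thus
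$h\ge0$, and the empty run gives $h(s_0)=0$. Appending one transition to a run
shows that
\begin{equation}\label{eq:pot}
|c|-\log(1/p(x))+h(s)-h(s')\ge0
\end{equation}
whenever the sampler can read $c$ in state $s$ on target $p$, emit $x$, and
move to $s'$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\Theta$ consist of the numbers $h(s)$ and their integer translates. Its
size is at most the number of states. Along any run $s_0,s_1,\dots$, put
$z_n=h(s_n)-\sum_{i\le n}|c_i|\in\Theta$. By \eqref{eq:pot},
$z_n\le z_{n-1}-I_n$. Lemma~\ref{lem:greedy} gives
$G_n\le\sum_{i\le n}(|c_i|-I_i)-h(s_n)$, so $\E G_n\le L_n$ under every
strategy.
\end{proof}

The same function settles the case $\eps=0$, as conjectured in~\cite{DS}.

\begin{proposition}\label{prop:zero}
If a sampler has loss $0$ on the constant target $p$, then every nonzero $p(x)$
is a power of two.
\end{proposition}

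\begin{proof}
Under this target the state is a finite Markov chain. Fix a state $s$ in a
recurrent class that the chain can reach. The left sides of \eqref{eq:pot} in
the first $n$ rounds have expected sum at most $L_n$. Every transition of the
class occurs at a positive rate, so it satisfies \eqref{eq:pot} with equality.

For a word $w$ over the support of $p$, let $p(w)$ be its product probability,
and let $Q(w)$ be the probability of emitting $w$ from $s$. Then
\[
Q(w)/p(w)=\sum_{s'}n_w(s')\,2^{h(s)-h(s')},
\]
where $n_w(s')$ counts the runs from $s$ to $s'$ that emit $w$. If $s$ is
reachable by reading $k$ bits, exactness gives $2^{-k}Q(w)\le p(w)$. So the
counts are bounded. Hence each $Q(w)$ is rational, and the ratio takes finitely
many values.

Let $w$ maximize the ratio. As $Q(w)=\sum_xQ(wx)$, every extension of $w$ is
also a maximizer. Therefore $p(x)=Q(wx)/Q(w)$ is rational. Also $Q(wx^n)>0$ for
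all $n$, so some cycle of the class emits only $x$. Summing \eqref{eq:pot}
around it shows that $\log p(x)$ is rational. A rational number with rational
logarithm is a power of two.
\end{proof}

\section{A Sampler for Every Grid}\label{sec:sampler}

For $y\in[0,1)$, write $2^y=\sum_{j\in J_y}2^{-j}$ in binary, using the
terminating expansion if there is one. Note that $0\in J_y$. Let $v_y$ be the
distribution $v_y(j)=2^{-y-j}$ on $J_y$. Its entropy is the mean of $y+j$. Put
$\phi(y)=y\log(8/y)$ and $\phi(0)=0$. This function is concave and increasing
on $[0,1]$.

\begin{lemma}\label{lem:ent}
A distribution proportional to $2^{-j}$ on a set of nonnegative integers has
entropy at most $2$. Moreover, $H(v_y)\le\phi(y)$.
\end{lemma}

\begin{proof}
Number the support $1,2,\dots$ in increasing order. Each point has at least as
much mass as all later points together, so the mean number is at most $2$.
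Gibbs' inequality against the weights $2^{-k}$ bounds the entropy by this mean.

Now let $u=1-v_y(0)=1-2^{-y}\le y$. Conditioning on whether $j=0$ gives
$H(v_y)\le y+u\log(1/u)+2u\le y+y\log(4/y)=\phi(y)$.
\end{proof}

\begin{lemma}\label{lem:pack}
A countable collection of powers of two with sum $2^y$ can be split into classes
indexed by $j\in J_y$, so that class $j$ has sum $2^{-j}$.
\end{lemma}

\begin{proof}
Lay out the terms in nonincreasing order as consecutive half-open intervals
filling $[0,2^y)$. Each starts at a multiple of its length, so it is a dyadic
interval. It therefore lies in a maximal dyadic subinterval of $[0,2^y)$. These
maximal subintervals partition $[0,2^y)$ and have lengths $2^{-j}$, $j\in J_y$.
\end{proof}

\begin{proposition}\label{prop:sampler}
For every grid $\Theta$ and $0<\eta\le1$, there is a sampler for all discrete
distributions with at most $|\Theta|\log(32/\eta)$ states. Its loss is at most
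$\eta\log(16/\eta)$ under any strategy for which $\Theta$ has rounding loss at
most $\eta$.
\end{proposition}

\begin{proof}
We first allow all pairs $(y,j)$ with $y\in\Theta\cap[0,1)$ and $j\in J_y$ as
states. The initial state is $(0,0)$.

\emph{Transitions.} Fix $y$ and a target $p$. For $x$ in its support, put
$I(x)=\log(1/p(x))$ and write
\[
\rd{y-I(x)}=y_x-n_x,\qquad y-I(x)=y_x-n_x+g_x,
\]
with $n_x\in\Z$ and $y_x,g_x\in[0,1)$. Then
\[
p(x)2^y=2^{-n_x}2^{y_x}2^{g_x}
=\sum_{j'\in J_{y_x}}\sum_{i\in J_{g_x}}2^{-n_x-j'-i}.
\]
The terms indexed by all triples $(x,j',i)$ thus sum to $2^y$. Split them by
Lemma~\ref{lem:pack}. By Kraft's theorem, the triples of class $j$ have a prefix
code with lengths $n_x+j'+i-j$ and Kraft sum $1$. In state $(y,j)$ the sampler
reads a word of this code, emits its $x$, and moves to $(y_x,j')$.

\emph{Exactness.} If $j\sim v_y$, the triple $(x,j',i)$ is selected with
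probability
\begin{equation}\label{eq:product}
2^{-y-n_x-j'-i}=p(x)\,v_{y_x}(j')\,v_{g_x}(i).
\end{equation}
By induction, given the first $n$ outputs, $y$ is the fractional part of $Y_n$
and $j$ has law $v_y$. So each output has the required conditional law.

\emph{Cost.} The number of bits read in a round is
\[
n_x+j'+i-j=I(x)+(g_x+i)+(y_x+j')-(y+j).
\]
By \eqref{eq:product}, the term $g_x+i$ has conditional mean
$H(v_{g_x})\le\phi(g_x)$. The last two terms telescope over the rounds, leaving
a mean of at most $2$. Concavity gives $L_n\le n\phi(\E G_n/n)+2$.

\emph{Finitely many states.} Let $K=\lceil\log(4/\eta)\rceil$. Whenever $j>K$,
store $(y,*)$ in place of $(y,j)$. A round that starts in $(y,*)$ first redraws
$j$ from $v_y$ conditioned on $j>K$. This preserves the conditional law $v_y$,
and hence exactness and the telescoping in expectation. A Knuth--Yao
tree~\cite{KY} samples a distribution with at most two bits more than its
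entropy on average. So a redraw costs at most $4$ bits by Lemma~\ref{lem:ent}.
It occurs with probability at most $2^{-K}$ in each round. The loss is at most
$\phi(\eta)+\eta=\eta\log(16/\eta)$, and there are at most
$(K+2)|\Theta|\le|\Theta|\log(32/\eta)$ states.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $\eta=\eps/(9\ell)$. Since $\ell\ge1$, we have $\log(16/\eta)\le9\ell$ and
$\log(32/\eta)\le10\ell$.
\end{proof}

The grid $\frac1M\Z$ always has rounding loss at most $1/M$. Hence every family
satisfies
\begin{equation}\label{eq:univ}
N^*(\D,\eps)=O\bigl(\eps^{-1}\log^2(1/\eps)\bigr).
\end{equation}

\section{Cycles, Coverings and Rounding Loss}\label{sec:tools}

A \emph{block} is a rule that requests targets for a random number $\tau$ of
rounds, where $0<\E\tau<\infty$. It may consult its own outputs and private
randomness. Its \emph{information} is $\Sigma=I_1+\dots+I_\tau$. Repeating a
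block independently gives a strategy for each value of the private randomness.

\begin{lemma}[Repeated blocks]\label{lem:block}
Suppose $\Theta$ has rounding loss at most $\eps$ under each of these
strategies.
\begin{enumerate}
\item[(a)] Some $y\in\Theta$ satisfies
$\E\bigl[y-\Sigma-\rd{y-\Sigma}\bigr]\le\eps\E\tau$.
\item[(b)] If $\Sigma\equiv\gamma\pmod1$ almost surely for a constant $\gamma$,
then $[\gamma,\gamma+\eps\E\tau]$ contains a fraction with denominator at most
$|\Theta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Round only at the ends of blocks: put $Z_0=0$, $Z_k=\rd{Z_{k-1}-\Sigma_k}$ and
$D_k=-Z_k-\sum_{i\le k}\Sigma_i$. If block $k$ ends in round $n$, monotonicity
gives $Y_n\le Z_k$, and so $G_n\ge D_k$.

Suppose $\liminf D_k/k\ge\kappa$ almost surely. The strong law for the block
lengths then gives $\liminf G_n/n\ge\kappa/\E\tau$ almost surely. Fixing a
typical value of the private randomness and applying Fatou's lemma, we get
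$\kappa\le\eps\E\tau$.

For (a), let $\kappa$ be the minimum of the expectation over $y$. The increments
of $D_k$ are bounded and have conditional mean at least $\kappa$. The strong law
for martingales gives $\liminf D_k/k\ge\kappa$.

For (b), the sequence $Z_k$ is deterministic modulo $1$ and enters a cycle of
length $a\le|\Theta|$. Let $\kappa\ge0$ be the mean increment of $D_k$ on this
cycle. Then $D_k/k\to\kappa$ and $a(\gamma+\kappa)\in\Z$.
\end{proof}

Now let $\Phi\subset\R/\Z$ be the set of all values $\pm\log p(x)$ with
$p\in\D$ and $p(x)>0$. Let $B_j$ be the set of sums of at most $j$ elements of
$\Phi$.

\begin{lemma}[Covering]\label{lem:cover}
Let $L,m\ge1$ be integers. Suppose that distinct points of $B_{Lm}$ are at least
$2^{-L}$ apart in $\R/\Z$. Then $R^*(\D,2^{1-L}/m)\le4L2^L$.
\end{lemma}

\begin{proof}
We have $|B_0|=1$ and $|B_{Lm}|\le2^L$. So $|B_{j+m}|\le2|B_j|$ for some
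$j\in\{0,m,\dots,(L-1)m\}$.

Cut the circle into $2^L$ equal half-open arcs. By the separation, a uniformly
random translate of $B_j$ meets a given arc with probability $|B_j|2^{-L}$. Take
$\lceil L2^L/|B_j|\rceil$ independent translates. They miss some arc with
probability at most $2^Le^{-L}<1$. So there is a set $T$ of at most this many
points such that $A=T+B_j$ has no gap longer than $2^{1-L}$. Translate $T$ so
that $0\in A$.

Let $\Theta$ be the preimage of $T+B_{j+m}$ in $\R$. Its size is at most
$2|B_j||T|\le4L2^L$. From a point of $A$, we can subtract the information of $m$
rounds without leaving $\Theta$. At the end of every $m$th round, we also round
down to $A$. Lemma~\ref{lem:greedy}, applied to this sequence, gives
$G_n\le2^{1-L}n/m$ on every run.
\end{proof}

\section{Bounds for Bernoulli Outputs}\label{sec:coins}

\begin{proof}[Proof of Theorem~\ref{thm:coins}]
Put $\theta=\log3$, and consider a sampler with $M$ states and loss at most
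$\eps$. Theorem~\ref{thm:main} gives a grid of size at most $M$ with rounding
loss at most $\eps$. Both outcomes of $\Ber(1/3)$ have information $\theta$
modulo $1$. Lemma~\ref{lem:block}(b), for a single round, gives a fraction
\[
k/a\in(\theta,\theta+\eps],\qquad a\le M.
\]
The left endpoint is excluded because $\theta$ is irrational.

For part 1, note that $a\to\infty$ as $\eps\to0$. For $\mu>\mu_+$ and small
$\eps$, we therefore have $\eps>a^{-\mu}\ge M^{-\mu}$. Conversely, let
$0<\mu<\mu_+$. For infinitely many $a$, the grid $\frac1a\Z$ has
$g_n\le a^{-\mu}$ in every round. Proposition~\ref{prop:sampler} turns it into a
sampler with at most $a^{1+o(1)}$ states and loss at most $a^{-\mu+o(1)}$.

For part 2, consider the block that requests $\Ber(1/4)$ until the outcome of
probability $3/4$ appears. Repeating it gives a fixed strategy. It has
$\E\tau=4/3$ and $\Sigma\equiv-\theta\pmod1$. Lemma~\ref{lem:block}(b) gives a
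fraction $k'/a'\in[\theta-4\eps/3,\theta)$ with $a'\le M$. Hence
\[
\frac1{M^2}\le\frac1{aa'}\le\frac ka-\frac{k'}{a'}\le\frac{7\eps}3.\qedhere
\]
\end{proof}

\section{Bounds for Bounded Denominators}\label{sec:den}

We first show that coins can produce both signs of each logarithm quickly. In
the next lemma, blocks may be empty.

\begin{lemma}\label{lem:steer}
For each $k\ge1$ there are blocks $P_k$ and $Q_k$ whose information modulo $1$ is
$\log k$ and $-\log k$, respectively. Their expected lengths are at most
$\log k$ and $4\log k$. They request only coins $\Ber(1/i)$, with $3\le i\le k$
for $P_k$ and $3\le i\le k+1$ for $Q_k$.
\end{lemma}

\begin{proof}
Let $P_1$ and $Q_1$ be empty. For even $k$, put $P_k=P_{k/2}$ and $Q_k=Q_{k/2}$.
Now let $k\ge3$ be odd.

The block $P_k$ requests $\Ber(1/k)$. The outcome has information $\log k$ or
$\log k-\log(k-1)$. In the second case the block continues with $P_{(k-1)/2}$.
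By induction its length is at most $1+\log((k-1)/2)\le\log k$.

A trial of $Q_k$ requests $\Ber(1/(k+1))$ and then runs $Q_{(k+1)/2}$. Modulo
$1$, its information is $-\log k$ with probability $k/(k+1)$, and $0$ otherwise.
The block repeats trials until the first case occurs. Its expected length
satisfies $q_k=(1+1/k)(1+q_{(k+1)/2})$.

We claim that $q_k\le2(1-1/k)\lceil\log k\rceil$, which is at most $4\log k$.
The even step is immediate. For odd $k\ge3$, induction gives
\[
q_k\le(1+1/k)+2(1-1/k)(\lceil\log k\rceil-1),
\]
and $1+1/k\le2(1-1/k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:den}]
\emph{Lower bound.} Take a grid of size $M$ with rounding loss at most $\eps$
under all strategies that use the stated coins. Let $u>v$ attain
$\lambda_d(\eps)$, and put $\gamma=\log(u/v)>0$. Form a block by running $P_k$
for each prime factor $k$ of $u$ and $Q_k$ for each prime factor $k$ of $v$,
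with multiplicity. Since $d$ is composite, these primes satisfy $k+1\le d$, so
all the coins are available.

If the block is empty, then $u$ and $v$ are powers of two and
$\lambda_d(\eps)\ge1\ge1/M$. Otherwise $\Sigma\equiv\gamma\pmod1$ and
$\E\tau\le5\log u$. The fraction in Lemma~\ref{lem:block}(b) is positive, so
\[
1/M\le\gamma+5\eps\log u\le5\lambda_d(\eps).
\]
Theorem~\ref{thm:main} transfers this bound to samplers.

\emph{The explicit form.} Let $B=\lceil\eps^{-1/\pi(d)}\rceil$. There are
$(B+1)^{\pi(d)}\ge1+1/\eps$ integers that are $d$-smooth and have all prime
exponents at most $B$. The product of the primes up to $d$ is at most $4^d$, so
their logarithms lie in $[0,2dB]$. Two of these logarithms are within
$2dB\eps$. Thus $\lambda_d(\eps)\le4dB\eps\le8d\,\eps^{1-1/\pi(d)}$.

\emph{Upper bound.} Put $\ell=\log(1/\eps)$. If $d>1/\eps$, the pair
$v=\lfloor1/\eps\rfloor$, $u=v+1$ shows that $\lambda_d(\eps)=O(\eps\ell)$, and
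\eqref{eq:univ} suffices. So assume $\log d\le\ell$, and set
\[
\delta=\frac{\eps}{2^{11}\ell^3},\qquad\lambda=\lambda_d(\delta),\qquad
L=\Bigl\lceil\log\frac2\lambda\Bigr\rceil,\qquad
m=\Bigl\lfloor\frac{\lambda}{6\delta L\log d}\Bigr\rfloor.
\]
We have $\delta\le\lambda\le1+\delta$, so $1\le L\le\log(4/\delta)\le14\ell$.

Suppose $m\ge1$. Two distinct points of $B_{Lm}$ differ modulo $1$ by
$\log(U/V)$, for some $d$-smooth $U,V\le d^{2Lm}$. Multiply $U$ or $V$ by a power
of two to bring their ratio within a factor $\sqrt2$ of $1$. The distance
between the points then equals $\log(u/v)$, for $d$-smooth $u>v$ with
$\log u\le3Lm\log d$. By the definition of $\lambda$, this distance is at least
\[
\lambda-3\delta Lm\log d\ge\lambda/2\ge2^{-L}.
\]
Lemma~\ref{lem:cover} gives a grid of size at most $16L/\lambda$ with rounding
loss at most $\lambda/m\le12\delta L\log d$. If $m=0$, the grid $2^{-L}\Z$
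satisfies the same two final bounds.

Finally, $12\delta L\log d\le\eps/(9\ell)$ and
$\lambda\ge(\delta/\eps)\lambda_d(\eps)$. Theorem~\ref{thm:main} yields
$N^*(\D_d,\eps)\le160\ell L/\lambda=O(\ell^5/\lambda_d(\eps))$.
\end{proof}

\subsection{Constant Factors and Diophantine Approximation}

Let $\omega_d$ be the infimum of all $\omega$ such that
$\log(u/v)\ge(\log u)^{-\omega}$ for all but finitely many pairs of $d$-smooth
integers $u>v$.

\begin{corollary}\label{cor:const}
For composite $d$,
\[
1-\frac1{\pi(d)}\le\liminf_{\eps\to0}\frac{\log N^*(\D_d,\eps)}{\log(1/\eps)}
\le\limsup_{\eps\to0}\frac{\log N^*(\D_d,\eps)}{\log(1/\eps)}
=1-\frac1{\omega_d+1}\le1-\frac1{\pi(d)+1}.
\]
\end{corollary}

\begin{proof}
The first inequality is in Theorem~\ref{thm:den}. For $\omega>\omega_d$ there
are $c,c'>0$ with
\[
\lambda_d(\eps)\ge\min_{t>0}(ct^{-\omega}+\eps t)=c'\eps^{\omega/(\omega+1)}.
\]
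For $0<\omega<\omega_d$, there are pairs with arbitrarily large $t=\log u$ and
$\log(u/v)<t^{-\omega}$. At $\eps=t^{-\omega-1}$ they give
$\lambda_d(\eps)\le2\eps^{\omega/(\omega+1)}$. The equality now follows from
Theorem~\ref{thm:den}. Theorem~\ref{thm:ch}, applied to the primes up to $d$,
gives $\omega_d\le\pi(d)$.
\end{proof}

The conjectured value is $\omega_d=\pi(d)-1$~\cite{Lang}. The constant
$1-1/\pi(d)$ is the exact limit if and only if this conjecture holds.

\section{Bounds for Rational Families}\label{sec:rat}

Write $\|t\|$ for the distance from $t$ to $\Z$. Suppose that
$2,a_1,\dots,a_r$ are multiplicatively independent positive rationals and that
$\omega>r+1$. Theorem~\ref{thm:ch} gives $c>0$ with
\begin{equation}\label{eq:sep}
\Bigl\|\sum_{i=1}^rb_i\log a_i\Bigr\|\ge c\,(\max_i|b_i|)^{-\omega}
\qquad(0\ne b\in\Z^r).
\end{equation}
Below, constants may depend on $\D$, $r$ and $\omega$.

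\begin{proof}[Proof of Theorem~\ref{thm:rat}]
\emph{Part 1.} We may assume $r\ge1$. Choose $a_i=1/p_i(x_i)$ as in the
definition of rank. Take a grid of size $M$ with rounding loss at most $\eps$
under fixed strategies.

Consider a block whose length is Poisson with mean $t$, and whose targets are
independent and uniform on $\{p_1,\dots,p_r\}$. Given its private randomness,
repeating it is a fixed strategy. Let $n_i$ count the rounds with target $p_i$
and output $x_i$. These counts are independent Poisson variables with means
$\alpha_it$, for constants $0<\alpha_i\le1$. We have
$\Sigma=\sum_in_i\log a_i+W$, where $W$ is independent of the counts.

Each value of the vector $n$ has probability at most $C_1t^{-r/2}$. By
Chebyshev's inequality, $n$ lies in the box
$\max_i|n_i-\alpha_it|\le2\sqrt{rt}$ with probability at least $3/4$. By
\eqref{eq:sep}, distinct vectors in the box give sums $\sum_in_i\log a_i$ that
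are at least $\delta=c(4\sqrt{rt})^{-\omega}$ apart modulo $1$.

Fix $y\in\Theta$ and $W$. For each of the $M$ grid points modulo $1$, at most
one vector in the box puts $y-\Sigma$ less than $\delta$ above that point. Hence
\[
\Pr\bigl[y-\Sigma-\rd{y-\Sigma}<\delta\bigr]\le\tfrac14+MC_1t^{-r/2}.
\]
Take $t=(4C_1M)^{2/r}$, so that the right side is $1/2$.
Lemma~\ref{lem:block}(a) gives $\eps t\ge\delta/2$, that is,
$M=\Omega(\eps^{-r/(\omega+2)})$. Apply Theorem~\ref{thm:main} and let $\omega$
decrease to $r+1$.

\emph{Part 2.} Remove all factors of two from the probabilities in $\D$. The
resulting rationals generate a free abelian group, with a basis
$a_1,\dots,a_r$. By \eqref{eq:sep}, distinct points of $B_j$ are
$\Omega(j^{-\omega})$ apart. Fix $\omega'>\omega$. For large $m$, the hypothesis
of Lemma~\ref{lem:cover} holds with $L=\lceil\omega'\log m\rceil$. So
\[
R^*(\D,2m^{-\omega'-1})\le m^{\omega'+o(1)}.
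\]
Theorem~\ref{thm:main} gives $N^*(\D,\eps)\le\eps^{-\omega'/(\omega'+1)-o(1)}$.
Let $\omega$ and $\omega'$ decrease to $r+1$.

\emph{Part 3.} If $\D$ is finite, part 2 keeps the constant below $1$. If $\D$
has finite rank, its probabilities involve only finitely many primes, and then
Theorem~\ref{thm:unit} shows that $\D$ is finite. So an infinite $\D$ has
infinite rank. Part 1, for every $r$, and \eqref{eq:univ} give
$\log N(\D,\eps)\sim\log(1/\eps)$.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Space Lower Bounds}
The model, the function $h$, its reduction modulo $1$, and the link with
Diophantine approximation are due to Draper and Saad~\cite{DS}.
Lemma~\ref{lem:block}(b) adapts their cycle argument to blocks of random length.
The lower half of Theorem~\ref{thm:coins}(1) is essentially their proof of
\eqref{eq:old1}. Their proof of \eqref{eq:old2} uses a coin whose outputs carry
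slightly more than an integer number of bits, and Lemma~\ref{lem:steer} builds
such a coin out of ordinary ones. They also obtain the constant $1/(k+1)$ for
almost every distribution on $k$ outcomes. That bound weakens as $k$ grows,
whereas Theorem~\ref{thm:rat} strengthens with the rank.

\paragraph{Entropy-Efficient Sampling}
Knuth and Yao~\cite{KY} and Han and Hoshi~\cite{HH} achieve bounded total loss
with unbounded space. Randomness recycling~\cite{DSsoda,DGH} stores a uniform
integer together with its range, which accounts for its constant $2$. The sampler
of Section~\ref{sec:sampler} is a finite-state form of the online refinement of
Knuth--Yao trees. Its grid point replaces the probability of the past outputs,
and the index $j$ replaces the depth of the current leaf. Keeping a fractional
number of bits in a finite state is also the principle of Duda's asymmetric
numeral systems~\cite{Duda}. Lemma~\ref{lem:cover} combines standard ball growing
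with covering by random translates, as in Rogers~\cite{Rogers}.

\paragraph{Linear Forms in Logarithms}
Theorem~\ref{thm:ch} extends the method by which OpenAI showed that $\pi$ has
irrationality exponent two~\cite{OAI}. It is ineffective, and so are the $o(1)$
terms derived from it. With Baker's theorem~\cite{Baker} in its place, our proofs
still give constants strictly between $0$ and $1$ for every finite rational
family of positive rank on a finite alphabet.

\section{Open Questions}\label{sec:open}

\paragraph{Logarithmic Factors}
Our bounds do not determine the number of states up to a constant factor. In
particular, we could not decide whether $O(1/\eps)$ states suffice for the family
of all distributions. Grids cannot rule this out, since
$R^*(\D,\eps)\le\lceil1/\eps\rceil$. A negative answer would have to use exactness
beyond \eqref{eq:pot}.

\paragraph{Fixed Target Sequences}
The lower bound of Theorem~\ref{thm:den} uses targets that depend on earlier
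outputs. For fixed sequences we obtain the constant $1-1/\pi(d)$ only when $d=4$.
In general, Theorem~\ref{thm:rat} gives $1-3/(\pi(d)+2)$. Does the formula of
Theorem~\ref{thm:den} hold for $N$ as well, and does it hold for prime $d$?

\paragraph{Constant Factors}
The exact constants for $\Ber(1/3)$ and for $\D_d$ with composite $d$ now depend
only on the numbers $\mu_+\in[2,3]$ and $\omega_d\in[\pi(d)-1,\pi(d)]$. We have
not determined either number.

\begin{thebibliography}{99}
\bibitem{Baker} A.~Baker. \emph{Transcendental Number Theory}. Cambridge
University Press, 1975.
\bibitem{Ch} G.~V. Chudnovsky. Linear forms in logarithms of rational numbers: an
ineffective measure with the best possible exponent. arXiv:2611.30820, 2026.
\bibitem{DGH} T.~L. Draper, D.~G. Harris and F.~A. Saad. Online random sampling
with real probabilities. arXiv:2607.13828, 2026.
\bibitem{DSsoda} T.~L. Draper and F.~A. Saad. Efficient online random sampling
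via randomness recycling. In \emph{Proc.\ SODA 2026}, 2473--2511.
\bibitem{DS} T.~L. Draper and F.~A. Saad. Space--entropy lower bounds for random
sampling. arXiv:2607.14503, 2026.
\bibitem{Duda} J.~Duda. Asymmetric numeral systems. arXiv:0902.0271, 2009.
\bibitem{ESS} J.-H. Evertse, H.~P. Schlickewei and W.~M. Schmidt. Linear
equations in variables which lie in a multiplicative group.
\emph{Ann.\ of Math.} 155 (2002), 807--836.
\bibitem{HH} T.~S. Han and M.~Hoshi. Interval algorithm for random number
generation. \emph{IEEE Trans.\ Inform.\ Theory} 43 (1997), 599--611.
\bibitem{KY} D.~E. Knuth and A.~C. Yao. The complexity of nonuniform random
number generation. In \emph{Algorithms and Complexity: New Directions and Recent
Results}, 357--428. Academic Press, 1976.
\bibitem{Lang} S.~Lang. \emph{Elliptic Curves: Diophantine Analysis}. Springer,
1978. Introduction to Chapters X and XI.
\bibitem{OAI} OpenAI. The irrationality exponent of $\pi$ is $2$. Preprint,
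github.com/openai/math, 2026.
\bibitem{Rogers} C.~A. Rogers. A note on coverings. \emph{Mathematika} 4 (1957),
1--6.
\end{thebibliography}

\end{document}
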